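\documentclass[reqno]{amsart}

\usepackage{amsmath}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\bf R}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[A short proof for the isentropic nozzle flow]
{A short proof of Tsuge's existence theorem for the isentropic nozzle flow
with large data\vspace*{2ex}\\
{\footnotesize Straightening the generalized invariant region}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The flow of an isentropic gas through a nozzle is described by the
compressible Euler equations with a geometric source. In 2017, Tsuge proved
that a global entropy solution exists for arbitrarily large bounded data,
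under an integral condition on the nozzle, and that it stays in an explicit
region depending on the space variable. His proof rests on a modified Godunov
scheme.

We give a short proof of this theorem, with the same constants and the same
bounds. The Galilean and scaling symmetries map each of Tsuge's regions
linearly onto one fixed convex set. In the new unknown we add the ordinary
viscosity and compose the nonlinear terms with the projection onto that set.
The result is a heat equation with a globally Lipschitz nonlinearity, and one
integration by parts shows that its solution never leaves the set. No
difference scheme, parabolic maximum principle or lower bound of the density
is needed. The standard compensated compactness theorem then gives the limit.
\end{abstract}

\maketitle

\section{Introduction}
An isentropic gas in a nozzle with cross section $A(x)>0$, $A\in C^2(\R)$,
obeys the equations
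\begin{equation}\left\{\begin{array}{l}
\displaystyle\rho_t+m_x=a(x)m,\\
\displaystyle m_t+\left(\frac{m^2}{\rho}+p(\rho)\right)_x
=a(x)\frac{m^2}{\rho},\quad x\in\R,
\end{array}\right.
\label{eqn:nozzle}
\end{equation}
with $a=-A'/A$. Here $\rho$ is the density, $m$ the momentum, $v=m/\rho$ the
velocity and $p(\rho)=\rho^\gamma/\gamma$ the pressure, with
$1<\gamma\leqq5/3$. The vacuum is the state $\rho=m=0$, at which we put $v=0$.
With $u={}^t(\rho,m)$, $f(u)={}^t(m,\rho v^2+p(\rho))$ and $g(x,u)=a(x)vu$,
the Cauchy problem reads
\begin{equation}
u_t+f(u)_x=g(x,u),\qquad u|_{t=0}=u_0(x).
\label{eqn:IP}
\end{equation}
The standard example is the Laval nozzle, in which a subsonic stream becomes
supersonic. One therefore wants a theory that admits sonic states and large
data.

We recall the earlier work. For $a=0$, bounded entropy solutions with large
data were obtained through compensated compactness by DiPerna \cite{D}, by
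Ding, Chen and Luo \cite{DCL,C}, and by Lions, Perthame, Tadmor and Souganidis
\cite{LPT,LPS}. This method starts from a uniform bound of the approximate
solutions, which the invariant regions of Chueh, Conley and Smoller \cite{CCS}
provide. For $a\ne0$ those regions are no longer invariant, and the bound
becomes the main problem.

For the nozzle, Liu \cite{L} treated data of small total variation away from
the sonic state. Tsuge treated the Laval nozzle in \cite{T3}, the general
nozzle with small data in \cite{T4}, and large data in \cite{T}. The last
paper proves Theorem \ref{thm:main} below by means of an invariant region
depending on $x$ and a modified Godunov scheme. The scheme involves perturbed
rarefaction fans and a separate construction near the vacuum, and parts of its
analysis are referred to \cite{T2,T3,T4}. A Lax--Friedrichs version appears in
\cite{T5}.

The work closest to ours is that of Cao, Huang and Yuan \cite{CHY}, who
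replaced the scheme by a viscosity adapted to bounds depending on $x$. They
construct classical solutions of the viscous system, using a maximum principle
for the coupled equations of the modified Riemann invariants and a positive
lower bound of the density. Their theorem does not contain Theorem
\ref{thm:main}. Its bounds are different, and for $\gamma=5/3$ it requires
$\|a\|_{L^1}\leqq1/2$, while \eqref{eqn:condition} below admits norms up to
about $1.33$. Lu, Chen, Jiang, Klingenberg and You \cite{LCJKY} extended
\cite{CHY} to all $\gamma>1$ by combining viscosity with a flux approximation.
Chen and Schrecker \cite{CS} constructed finite-energy solutions, not
necessarily bounded, for a wide class of nozzles. Qu, Wang and Xin \cite{QWX}
have announced an existence result for $a\in L^1(\R)$, whose proof we have not
seen.

Our proof is designed to meet three requirements.
\begin{itemize}
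\item[(M1)] It gives the theorem of \cite{T} exactly, including the case of
equality in \eqref{eqn:condition} and without assuming that $a$ or $b$ is
bounded.
\item[(M2)] The approximate solutions exist globally before any a priori bound
is known, and they are allowed to contain the vacuum.
\item[(M3)] They lie in the invariant region exactly, so that no errors have
to be cut off or absorbed.
\end{itemize}

The statement needs two definitions.
\begin{definition}
Let $\theta=(\gamma-1)/2$ and $c=\rho^\theta$. The Riemann invariants and the
characteristic speeds are
\begin{align*}
z=v-\frac c\theta,\quad w=v+\frac c\theta,\qquad
\lambda_1=v-c,\quad\lambda_2=v+c.
\end{align*}
\end{definition}

Double integrals are taken over $\R\times(0,\infty)$, and a test function is
an element of $C^1_0(\R\times[0,\infty))$.
\begin{definition}
A bounded measurable function $u$ with bounded velocity is a global
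{\it entropy weak solution} of \eqref{eqn:IP} if
\begin{align}
\iint\{u\phi_t+f(u)\phi_x+g(x,u)\phi\}\,dxdt+\int_\R u_0\,\phi(x,0)\,dx=0
\label{eqn:weak}
\end{align}
for all test functions $\phi$, and if the quantity
\begin{align*}
{\mathcal E}_\eta(u,u_0;\phi)=
\iint\{\eta(u)\phi_t+q(u)\phi_x+\nabla\eta(u)g(x,u)\phi\}\,dxdt
+\int_\R\eta(u_0)\phi(x,0)\,dx
\end{align*}
is nonnegative for all test functions $\phi\geqq0$ and all entropy pairs
$(\eta,q)$ with $\eta$ convex (see Section 2).
\end{definition}

The hypothesis on the nozzle is that some nonnegative $b\in C^1(\R)$ satisfies
\begin{align}
|a(x)|\leqq\mu b(x),\qquad
\max\left\{\int^\infty_0b(x)dx,\;\int^0_{-\infty}b(x)dx\right\}
\leqq\frac12\log\frac1\sigma,
\label{eqn:condition}
\end{align}
where, with $\tau=\sqrt\theta$,
\begin{align*}
\mu&=\frac{(1-\theta)^2}{\theta(1+\theta-2\tau)}=\frac{(1+\tau)^2}{\theta},\\
\sigma&=\frac{1-\theta}{(1-\tau)(2\sqrt{1+\theta}+\tau-1)}
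=\frac{1+\tau}{2\sqrt{1+\theta}+\tau-1}.
\end{align*}

\begin{theorem}[Tsuge \cite{T}]\label{thm:main}
Suppose that \eqref{eqn:condition} holds. Let $M\geqq0$ and
\begin{align*}
Z(x)=-Me^{-\int^x_0b(y)dy},\qquad W(x)=Me^{\int^x_0b(y)dy}.
\end{align*}
If $u_0\in L^\infty(\R)$ satisfies
\begin{align}
0\leqq\rho_0(x),\quad Z(x)\leqq z(u_0(x)),\quad w(u_0(x))\leqq W(x)
\quad\text{a.e.,}
\label{eqn:IC}
\end{align}
then \eqref{eqn:IP} has a global entropy weak solution $u$ with
\begin{align}
0\leqq\rho(x,t),\quad Z(x)\leqq z(u(x,t)),\quad w(u(x,t))\leqq W(x)
\quad\text{a.e.}
\label{eqn:bound}
\end{align}
\end{theorem}

\begin{remark}
All data with bounded density and velocity satisfy \eqref{eqn:IC} for large
$M$. If $M=0$, then $u_0=0$ and $u=0$ is a solution. We assume $M>0$ from now
on.
\end{remark}

\subsection{Outline of the proof}
Let $\Delta_x$ be the set of states with $Z(x)\leqq z\leqq w\leqq W(x)$; it
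includes the vacuum. Suppose that a profile $u(x)\in\Delta_x$ touches the side
$w=W$ at some point. There $w_x=W'=bw$, so that \eqref{eqn:nozzle} prescribes
\begin{align*}
w_t=acv-b\lambda_2w.
\end{align*}
Condition \eqref{eqn:condition} makes this nonpositive, and the side $z=Z$ is
symmetric. Thus the vector $g-f(u)_x$ never points out of $\Delta_x$. This
computation and the region itself are due to Tsuge \cite[Section 1.1]{T}, for
whom they serve as a formal guide. Two steps turn them into a proof.

First, the viscosity $\e u_{xx}$ preserves a fixed convex set, but in general
not one that moves with $x$. We observe that $\Delta_x=T(x)K$ for a fixed
convex set $K$ and a matrix $T(x)$, composed of a scaling and a Galilean
transformation. We therefore add the viscosity to $U=T^{-1}u$.

Second, we evaluate $f$ and $g$ at $T\Pi U$, where $\Pi$ is the projection
onto $K$. This makes the nonlinearity globally Lipschitz. Moreover, $T\Pi U$
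lies in $\Delta_x$ whatever $U$ is, so the computation above applies to it.
It follows that $\int|U-\Pi U|^2dx$ cannot increase, and hence that $U=\Pi U$.

Testing with $U-\Pi U$ is a known device for the invariance of convex sets
under parabolic flows (see \cite{B,O}), and the idea of adapting the viscosity
to the bounds is in \cite{CHY}. Our contribution is the reduction of
$\Delta_x$ to a fixed set and its combination with the projection. The passage
to the limit follows the usual lines of \cite{D,LPS}.

Section 2 collects facts on entropies and states the two compactness results
that we quote. We construct the approximate solutions in Section 3, bound them
in Section 4, and pass to the limit in Section 5. No result on the nozzle flow
is quoted in the proof.

\section{Preliminary}
Gradients are taken with respect to $(\rho,m)$. For $\rho>0$ we have
$\nabla z=\rho^{-1}(-v-c,1)$ and $\nabla w=\rho^{-1}(-v+c,1)$, whence
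\begin{align}
\nabla z\nabla f=\lambda_1\nabla z,\quad
\nabla w\nabla f=\lambda_2\nabla w,\quad
\nabla w\,g=-\nabla z\,g=acv.
\label{eqn:diagonal}
\end{align}

For $R>0$, let $D_R=\{0\leqq\rho\leqq R,\ |m|\leqq R\rho\}$. This set is
convex, so a function with bounded gradient on $D_R\setminus\{0\}$ extends to
a Lipschitz function on $D_R$. In particular, $f(u)$ and $vu$ are Lipschitz on
$D_R$.

\begin{remark}\label{rem:vacuum}
Let $u:\R\to D_R$ be differentiable at a point where $u=0$. Then $\rho$ has a
minimum there, so $\rho_x=0$, and $|m|\leqq R\rho$ gives $u_x=0$. Hence
$h(u)_x=0$ at that point for every Lipschitz function $h$ on $D_R$.
\end{remark}

An {\it entropy pair} is a pair $(\eta,q)$ of $C^2$ functions on $\{\rho>0\}$
with $\nabla q=\nabla\eta\nabla f$. So that ${\mathcal E}_\eta$ has a meaning
at the vacuum, we understand that $\nabla\eta$ is bounded on each
$D_R\setminus\{0\}$. Then $\eta$ and $q$ are Lipschitz on $D_R$. We put
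$\nabla\eta(0)=0$. Since $g(x,0)=0$, the function $\nabla\eta(u)g(x,u)$ is
continuous on $\R\times D_R$.

By the next lemma, this class contains the usual {\it weak entropy pairs}
(see \cite{LPT}), which are given for $\psi\in C^2(\R)$ by
\begin{align}
(\eta,q)=\rho\int^1_{-1}(1,\,v+sc)\,\psi\Bigl(v+\frac{sc}\theta\Bigr)
(1-s^2)^{\frac{1-\theta}{2\theta}}ds.
\label{eqn:weak-entropy}
\end{align}
A multiple of $\psi(\xi)=\xi^2$ gives the mechanical energy
$\eta_*=\frac12\rho v^2+\frac{\rho^\gamma}{\gamma(\gamma-1)}$. The following
bounds are well known; we include the proof.

\begin{lemma}\label{lem:entropy}
For each $R>0$ and each weak entropy $\eta$, there are $C,\kappa>0$ such that
\begin{align*}
|\nabla\eta|\leqq C,\quad\nabla^2(\eta+C\eta_*)\geqq0,\quad
\nabla^2\eta_*\geqq\kappa I\qquad\text{on }D_R\setminus\{0\}.
\end{align*}
\end{lemma}
\begin{proof}
Let dots denote derivatives along a straight line in the $(\rho,m)$-plane. We
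have $\ddot\eta_*=\rho\dot v^2+\rho^{\gamma-2}\dot\rho^2$. This gives the last
bound, because $\gamma\leqq2$ and $\dot m=\rho\dot v+v\dot\rho$. For
$\xi=v+sc/\theta$ and $h=\rho\psi(\xi)$,
\begin{align*}
\dot h&=\psi(\xi)\dot\rho+\psi'(\xi)\{\dot m+(sc-v)\dot\rho\},\\
\ddot h&=\rho\psi''(\xi)(\dot v+s\rho^{\theta-1}\dot\rho)^2
+(1+\theta)s\psi'(\xi)\rho^{\theta-1}\dot\rho^2.
\end{align*}
The first line bounds $\nabla\eta$. The weight in \eqref{eqn:weak-entropy} is
even, so in integrating the second line we may replace $\psi'(\xi)$ by
$\psi'(\xi)-\psi'(v)=O(\rho^\theta)$. As $2\theta-1=\gamma-2$, we obtain
$|\ddot\eta|\leqq C\ddot\eta_*$.
\end{proof}

We quote two classical results, on which \cite{T} and \cite{CHY} rely as well.
Neither involves the source term, and the first takes the $L^\infty$ bound as
a hypothesis.

\begin{theorem}[\cite{D,DCL,C,LPS}]\label{thm:framework}
Let $1<\gamma\leqq5/3$, and let $u^k:\R\times(0,\infty)\to D_R$ be a sequence
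of measurable functions. Suppose that $\eta(u^k)_t+q(u^k)_x$ is relatively
compact in $H^{-1}_{\rm loc}(\R\times(0,\infty))$ for every weak entropy pair
\eqref{eqn:weak-entropy}. Then a subsequence of $u^k=(\rho^k,m^k)$ converges
almost everywhere.
\end{theorem}

\begin{lemma}[Murat \cite{M}; see also {\cite[Chapter 1]{E}}]\label{lem:Murat}
Let $\Omega\subset\R^2$ be bounded and open. Suppose that a bounded sequence
in $W^{-1,\infty}(\Omega)$ is the sum of a convergent sequence in
$H^{-1}(\Omega)$ and a sequence of measures with bounded total variation. Then
it is relatively compact in $H^{-1}_{\rm loc}(\Omega)$.
\end{lemma}

\section{Construction of Approximate Solutions}
The states with $-1\leqq z\leqq w\leqq1$ form the set
\begin{align*}
K=\left\{(\rho,m);\ \rho\geqq0,\ |m|+\rho^{1+\theta}/\theta\leqq\rho\right\},
\end{align*}
which is compact and convex and contains $0$. We set
\begin{align*}
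V=\frac{W+Z}2,\quad L=\frac{W-Z}2>0,\quad
T(x)=L^{1/\theta}\begin{pmatrix}1&0\\V&L\end{pmatrix}.
\end{align*}
The matrices $T$ and $T^{-1}$ are bounded, and they are of class $C^2$ because
$b\in C^1$. Away from the vacuum, $T(x)$ sends $(c,v)$ to $(Lc,V+Lv)$, and
hence $(z,w)$ to $(V+Lz,V+Lw)$. Consequently
\begin{align}
\Delta_x=T(x)K.
\label{eqn:straight}
\end{align}
Since $Z$ and $W$ are bounded, we can fix $R$ with $\Delta_x\subset D_R$ for
all $x$.

For $U\in\R^2$, let $\Pi U$ be the point of $K$ nearest to $U$. As for any
closed convex set, $\Pi$ is $1$-Lipschitz, the function $\frac12|U-\Pi U|^2$
has gradient $U-\Pi U$, and
\begin{align}
(U-\Pi U)\cdot(Y-\Pi U)\leqq0\quad\text{for all }Y\in K.
\label{eqn:normal}
\end{align}

Let $\e\in\{1,1/2,1/3,\ldots\}$, and fix $\chi\in C^\infty_0(\R)$ with
$0\leqq\chi\leqq1$ and $\chi=1$ on $[-1,1]$. Let $U^\e_0\in C^\infty_0(\R)$ be
the standard mollification of $\chi(\e x)T^{-1}u_0$ at scale $\e$. It takes
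values in $K$, by \eqref{eqn:IC}, \eqref{eqn:straight} and convexity. Moreover
$u^\e_0:=TU^\e_0\to u_0$ a.e. Our approximate problem is
\begin{align}
U_t-\e U_{xx}=F(U),\qquad U|_{t=0}=U^\e_0,
\label{eqn:viscous}
\end{align}
where
\begin{align*}
F(U)=\chi(\e x)\,T^{-1}\{g(x,\bar u)-f(\bar u)_x\},\qquad\bar u=T\Pi U.
\end{align*}

\begin{proposition}\label{pro:existence}
Problem \eqref{eqn:viscous} has a solution $U^\e\in C([0,\infty);L^2(\R))$
such that $U^\e_t,U^\e_x,U^\e_{xx}\in L^2(\R\times(0,t_1))$ for every $t_1>0$.
\end{proposition}
\begin{proof}
Here constants may depend on $\e$. The function $\bar u$ takes values in
$D_R$, where $f(u)$ and $vu$ are Lipschitz and vanish at $0$. Since
$\chi(\e x)$ has compact support and $\Pi0=0$, we have
\begin{align*}
\|F(U)-F(\tilde U)\|_{H^{-1}}\leqq C\|U-\tilde U\|_{L^2},\qquad
\|F(U)\|_{L^2}\leqq C\|U\|_{H^1}.
\end{align*}
For $0<t\leqq1$, the heat semigroup $S(t)=e^{\e t\partial^2_x}$ maps $H^{-1}$
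to $L^2$ with norm at most $Ct^{-1/2}$. Hence
\begin{align*}
U\mapsto S(t)U^\e_0+\int^t_0S(t-s)F(U(s))\,ds
\end{align*}
is a contraction of $C([0,t_0];L^2)$ for some $t_0>0$ independent of the
initial value. Repeating this step gives a solution for all time.

For the linear heat equation with data in $H^1$, a right-hand side in
$L^2(0,t_1;H^{k-1})$ gives a solution in $L^2(0,t_1;H^{k+1})$, for $k=0,1$.
The case $k=0$ yields $U^\e\in L^2(0,t_1;H^1)$, so that
$F(U^\e)\in L^2(0,t_1;L^2)$. The case $k=1$ and the equation complete the
proof.
\end{proof}

We define the approximate solutions by $u^\e=TU^\e$.

\section{$L^\infty$ Estimate of the Approximate Solutions}
This section proves that the projection in \eqref{eqn:viscous} is never
active.
\begin{theorem}\label{thm:bound}
We have $U^\e(x,t)\in K$, that is, $u^\e(x,t)\in\Delta_x$, almost everywhere.
\end{theorem}

We begin with the inequality that accounts for $\mu$ and $\sigma$. It is
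equivalent to \cite[Lemma 1.2]{T}, and we prove it by completing squares.
\begin{lemma}\label{lem:algebra}
If $-w/\sigma\leqq z\leqq w$, then $\mu c|v|\leqq\lambda_2w$. If
$z\leqq w\leqq-z/\sigma$, then $\mu c|v|\leqq\lambda_1z$.
\end{lemma}
\begin{proof}
From $2\lambda_2=(1+\theta)w+(1-\theta)z$ and $4\mu cv=(1+\tau)^2(w^2-z^2)$,
we get
\begin{align*}
4(\lambda_2w-\mu cv)&=\{(1-\tau)w+(1+\tau)z\}^2,\\
4(\lambda_2w+\mu cv)&=4(1+\theta)w^2-\{(1-\tau)w-(1+\tau)z\}^2.
\end{align*}
As $z$ runs from $w$ to $-w/\sigma$, the expression in the last braces runs
from $-2\tau w$ to $2\sqrt{1+\theta}\,w$. Both right-hand sides are therefore
nonnegative, which is the first claim. The reflection $v\mapsto-v$ sends
$(z,w,\lambda_2)$ to $(-w,-z,-\lambda_1)$ and gives the second.
\end{proof}

\begin{lemma}\label{lem:tangent}
Let $u(y)\in\Delta_y$ for all $y\in\R$, and let $u$ be differentiable at $x$.
If $n\in\R^2$ satisfies $n\cdot(\tilde u-u(x))\leqq0$ for all
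$\tilde u\in\Delta_x$, then
\begin{align*}
n\cdot\{g(x,u)-f(u)_x\}\leqq0\quad\text{at }x.
\end{align*}
\end{lemma}
\begin{proof}
If $u(x)=0$, both $g$ and $f(u)_x$ vanish, by Remark \ref{rem:vacuum}.
Otherwise $(z,w)$ are coordinates near $u(x)$, in which $\Delta_x$ is given by
$z\geqq Z(x)$ and $w\leqq W(x)$. The function $\tilde u\mapsto n\cdot\tilde u$
attains its maximum over this set at $u(x)$. Therefore
\begin{align*}
n=\alpha\nabla w-\beta\nabla z,\qquad\alpha,\beta\geqq0,
\end{align*}
where $\alpha=0$ unless $w=W(x)$, and $\beta=0$ unless $z=Z(x)$.

If $w=W(x)$, then $w(u(y))-W(y)$ is maximal at $y=x$, so $w_x=W'=bw$.
Likewise, if $z=Z(x)$, then $z_x=Z'=-bz$. Thus \eqref{eqn:diagonal} gives
\begin{align*}
n\cdot\{g-f(u)_x\}=\alpha(acv-b\lambda_2w)+\beta(acv-b\lambda_1z).
\end{align*}
By \eqref{eqn:condition}, $|a|\leqq\mu b$ and $\sigma\leqq-Z/W\leqq1/\sigma$.
Hence the first part of Lemma \ref{lem:algebra} applies if $\alpha>0$, and the
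second part if $\beta>0$. Both terms are nonpositive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Write $U=U^\e$ and $N=U-\Pi U$. For almost every $t$, the profile
$\bar u=T\Pi U$ belongs to $H^1_{\rm loc}(\R)$, so it is differentiable at
almost every $x$. By \eqref{eqn:straight} and \eqref{eqn:normal}, Lemma
\ref{lem:tangent} applies to it with $n={}^t(T^{-1})N$. This gives
$N\cdot F(U)\leqq0$ a.e. Since $\Pi$ is $1$-Lipschitz, we also have
$N_x\cdot U_x=|U_x|^2-(\Pi U)_x\cdot U_x\geqq0$ a.e. Finally, $N=0$ at $t=0$.
Therefore, for every $t_1>0$,
\begin{align*}
\frac12\int_\R|N(x,t_1)|^2dx&=\int^{t_1}_0\!\!\int_\R N\cdot U_t\,dxdt\\
&=\int^{t_1}_0\!\!\int_\R\{N\cdot F(U)-\e N_x\cdot U_x\}\,dxdt\leqq0.
\end{align*}
Hence $N=0$.
\end{proof}

\section{Convergence of the Approximate Solutions}
By Theorem \ref{thm:bound}, $\bar u=u^\e\in D_R$. Multiplying
\eqref{eqn:viscous} by $T$, we find that, for $|x|<1/\e$,
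\begin{align}
\begin{split}
&u^\e_t+f(u^\e)_x=g(x,u^\e)+\e u^\e_{xx}+r^\e,\\
&r^\e:=\e T\{2(T^{-1})'u^\e_x+(T^{-1})''u^\e\}.
\end{split}
\label{eqn:viscous2}
\end{align}
All estimates below concern a fixed compact subset of $\R\times[0,\infty)$,
and we discard the finitely many $\e$ for which it is not contained in
$\{|x|<1/\e\}$. Constants may depend on this set but not on $\e$. In
particular, $|r^\e|\leqq C\e(1+|u^\e_x|)$.

\begin{lemma}\label{lem:viscous-entropy}
Let $(\eta,q)$ be an entropy pair with $\nabla^2\eta\geqq\kappa I$ on
$D_{R+1}\setminus\{0\}$, where $\kappa\geqq0$. For every test function
$\phi\geqq0$,
\begin{align}
\kappa\e\iint|u^\e_x|^2\phi\,dxdt\leqq{\mathcal E}_\eta(u^\e,u^\e_0;\phi)
+\iint\nabla\eta(u^\e)(r^\e\phi-\e u^\e_x\phi_x)\,dxdt.
\label{eqn:viscous-entropy}
\end{align}
\end{lemma}
\begin{proof}
We drop the superscript $\e$. For $0<\delta<1$, the function
$u_\delta=u+{}^t(\delta,0)$ takes values in
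$D_{R+1}\cap\{\rho\geqq\delta\}$, where $\eta$ is $C^2$. Multiplying
\eqref{eqn:viscous2} by $\phi\nabla\eta(u_\delta)$ and integrating by parts,
we obtain
\begin{align*}
\kappa\e\iint|u_x|^2\phi\,dxdt\leqq{}&\iint\eta(u_\delta)\phi_t\,dxdt
+\int_\R\eta(u_\delta(x,0))\phi(x,0)\,dx\\
&+\iint\nabla\eta(u_\delta)\{(g+r-f(u)_x)\phi-\e u_x\phi_x\}\,dxdt.
\end{align*}
By Remark \ref{rem:vacuum}, the expression in braces and $q(u)_x$ vanish a.e.\
on $\{u=0\}$. On $\{\rho>0\}$, we have $\nabla\eta(u_\delta)\to\nabla\eta(u)$
boundedly as $\delta\to0$, and $\nabla\eta(u)f(u)_x=q(u)_x$. We let
$\delta\to0$ by dominated convergence. Since $q$ is Lipschitz, we may then
integrate $q(u)_x\phi$ by parts, which gives \eqref{eqn:viscous-entropy}.
\end{proof}

Take $\eta=\eta_*$ and $\phi=\zeta^2$, where $\zeta$ is any test function. By
Lemma \ref{lem:entropy} we may choose $\kappa>0$, and
$X=\|\sqrt\e\,\zeta u^\e_x\|_{L^2}$ satisfies $\kappa X^2\leqq C+CX$. Thus $X$
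is bounded, and
\begin{align}
\e u^\e_x\to0,\quad r^\e\to0\qquad
\text{in }L^2_{\rm loc}(\R\times[0,\infty)).
\label{eqn:error}
\end{align}

\begin{proposition}\label{pro:compact}
For every weak entropy pair, the sequence $\eta(u^\e)_t+q(u^\e)_x$ is
relatively compact in $H^{-1}_{\rm loc}(\R\times(0,\infty))$.
\end{proposition}
\begin{proof}
Writing $\eta=(\eta+C\eta_*)-C\eta_*$, we may assume by Lemma
\ref{lem:entropy} that $\nabla^2\eta\geqq0$ on $D_{R+1}\setminus\{0\}$. Define
the distribution $\nu^\e$ by
\begin{align*}
\eta(u^\e)_t+q(u^\e)_x
=\{\e\nabla\eta(u^\e)u^\e_x\}_x+\nabla\eta(u^\e)\{g(x,u^\e)+r^\e\}-\nu^\e.
\end{align*}
Then $\langle\nu^\e,\phi\rangle$ is the right-hand side of
\eqref{eqn:viscous-entropy}. For each $\phi\geqq0$, it is nonnegative by Lemma
\ref{lem:viscous-entropy} and bounded by \eqref{eqn:error}. Hence the $\nu^\e$
are, locally, nonnegative measures of bounded mass. By \eqref{eqn:error}, the
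first term on the right tends to $0$ in $H^{-1}_{\rm loc}$, and the second is
bounded in $L^1_{\rm loc}$. The left-hand side is bounded in $W^{-1,\infty}$,
so Lemma \ref{lem:Murat} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:bound}, Proposition \ref{pro:compact} and Theorem
\ref{thm:framework}, a subsequence of $u^\e$ converges a.e.\ on
$\R\times(0,\infty)$ to a function $u$. Each $\Delta_x$ is closed, so $u$
satisfies \eqref{eqn:bound}.

Let $(\eta,q)$ be an entropy pair with $\eta$ convex, and let $\phi\geqq0$ be
a test function. We pass to the limit in \eqref{eqn:viscous-entropy} with
$\kappa=0$. The last integral tends to $0$ by \eqref{eqn:error}. The functions
$\eta$, $q$ and $\nabla\eta\,g$ are continuous up to the vacuum, so dominated
convergence gives ${\mathcal E}_\eta(u,u_0;\phi)\geqq0$.

The choices $\eta=\pm\rho$ and $\eta=\pm m$ give \eqref{eqn:weak} for
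$\phi\geqq0$. Every test function is a difference of two nonnegative ones, so
\eqref{eqn:weak} holds in general.
\end{proof}

\end{document}
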